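\documentclass[12pt,aps,pre]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Turing patterns and exact rank reversal of prey in food webs on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of short predator-prey chains on networks have shown that Turing instabilities tend to place prey with a common predator in different patches. We prove this effect for chains of any length and show that it can be perfect. On every network, the leading unstable modes alternate in sign along the chain. In the full nonlinear dynamics with fast predators, starting from small noise, prey that share a predator rank two patches with the same neighbors in opposite order. The reversal is permanent and occurs with probability tending to one as the noise vanishes, however weak the coupling. It holds for exactly those food webs whose prey overlap graph is bipartite. When coupling and noise vanish together, we obtain the limiting rank correlations explicitly. The reversal also holds on random networks of large degree, for times logarithmic in the degree.
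\end{abstract}

\maketitle

\section{Introduction}

Species that interact locally and disperse at different rates can become unevenly distributed in a perfectly uniform environment. The mechanism was discovered by Turing \cite{turing} and applied to predator-prey populations by Mimura and Murray \cite{mimura}. Nakao and Mikhailov \cite{nakao} studied it on complex networks, where the nodes split into groups of high and low abundance.

Fernandes and de Aguiar \cite{fa} coupled several predator-prey pairs in a chain, each predator also feeding weakly on the previous prey. For two and three pairs they found numerically that adjacent prey are negatively correlated across patches, more strongly as the coupling grows. This is a spatial form of apparent competition \cite{holt}. Their mean field analysis, with fields taken from the simulations, describes the states available to a patch. It does not determine which of them the dynamics selects.

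Later work on food webs on networks has located dispersal driven instabilities by linear analysis \cite{hata,brechtel,lawton}, as has also been done for coupled reaction-diffusion layers \cite{catlla}. Bifurcations of network patterns have been analyzed in \cite{wolfrum,bramburger}. Spatial apparent competition has been studied with lattice simulations \cite{menezes} and with partial differential equations for two prey and one predator \cite{lou}. We know of no proof of the correlations found in \cite{fa}, even for two pairs.

Here we prove that these correlations arise for any number of pairs, and we determine their strength. The main result, Theorem~\ref{main}, concerns the nonlinear equations for all times. When predators are fast, the rank correlation between adjacent prey, over patches with the same neighbors, tends to $-1$ as the initial noise $\delta$ tends to zero, for every coupling $\gamma>0$. Theorem~\ref{cross} shows that partial correlations arise when $\gamma\ln(1/\delta)$ is finite, and computes them. Theorems~\ref{linear} and \ref{random} treat the linear stage on arbitrary networks and the nonlinear stage on random networks. All results are analytical.

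The main tool is the theory of cooperative systems \cite{smith}. It is known that a strongly damped negative feedback can be made cooperative by a linear change of variables \cite{figueiredo,baesens}. It is also known that fast feedbacks may preserve the conclusions of monotone theory \cite{wang}, and that nonmonotone systems can be embedded in larger monotone ones \cite{enciso}. Our contribution to the method is to apply these ideas to the \emph{difference between two patches}, with one auxiliary variable for each trophic link. The network itself then need not be monotone, and its long time behavior need not be known.

\section{Dynamical model}

Consider $N$ patches on a connected network with symmetric weights $A_{ij}\ge0$, degrees $k_i=\sum_jA_{ij}$ and Laplacian $L_{ij}=A_{ij}-k_i\delta_{ij}$. The densities of prey $l$ and predator $m$ obey
\begin{align}
\dot u_i^{(l)}&=u_i^{(l)}\Big[h(u_i^{(l)})-\sum_m\alpha_{lm}v_i^{(m)}\Big]+\epsilon\sum_jL_{ij}u_j^{(l)},\notag\\
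\dot v_i^{(m)}&=v_i^{(m)}\Big[\sum_l\psi_{lm}u_i^{(l)}-1-d\,v_i^{(m)}\Big]+\sigma\epsilon\sum_jL_{ij}v_j^{(m)},
\label{model}
\end{align}
with $h(u)=(35+16u-u^2)/9$, $d=2/5$ and $\epsilon,\sigma>0$. The pair $(l,m)$ is a \emph{link} if $\alpha_{lm}$ and $\psi_{lm}$ are positive; otherwise both vanish. The \emph{overlap graph} has the prey as vertices and joins two prey when they share a predator. We assume that this graph is connected, that every species has a link, and that there is a positive homogeneous equilibrium $(u^*_l,v^*_m)$.

The model of \cite{fa} has $n$ prey, $n$ predators and
\begin{equation}
\alpha_{ll}=\psi_{ll}=1,\qquad \alpha_{l,l+1}=\gamma,\qquad \psi_{l,l+1}=\phi\gamma .
\end{equation}
We call it the \emph{standard chain} when $\phi=1/2$ and $0<\gamma\le1/20$. This range contains all the nonzero couplings simulated in \cite{fa}.

Since $h(18)<0$, the box $0\le u\le18$, $0\le v\le V$ is forward invariant whenever $dV\ge18\max_m\sum_l\psi_{lm}-1$. It contains the equilibrium in its interior, and we consider only solutions in it. For the standard chain we take $V=43.625$.

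Two patches $i,j$ are \emph{twins} if $A_{ir}=A_{jr}$ for all $r\ne i,j$. Examples are leaves attached to the same node and any two nodes of a complete graph. The mean field equations of \cite{nakao,fa} are Eqs.~(\ref{model}) with
\begin{equation}
A_{ij}=k_ik_j\Big/\sum_rk_r ,
\label{annealed}
\end{equation}
so in the mean field model all patches of equal degree are twins.

For twins, $\epsilon[(Lu)_i-(Lu)_j]=-\beta(u_i-u_j)$, where $\beta=\epsilon(A_{ij}+\sum_{r\ne i}A_{ir})$. In the case (\ref{annealed}), $\beta=\epsilon k_i$. Write $\Delta u_l=u_i^{(l)}-u_j^{(l)}$ and $\bar u_l=(u_i^{(l)}+u_j^{(l)})/2$, and likewise for $v$. The identity $\Delta(uv)=\bar v\Delta u+\bar u\Delta v$ gives the exact equations
\begin{align}
\Delta\dot u_l&=a_l\Delta u_l-\bar u_l\sum_m\alpha_{lm}\Delta v_m,&
a_l&=F_l-\sum_m\alpha_{lm}\bar v_m-\beta,\notag\\
\Delta\dot v_m&=\bar v_m\sum_l\psi_{lm}\Delta u_l-e_m\Delta v_m,&
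e_m&=\sigma\beta+1+2d\bar v_m-\sum_l\psi_{lm}\bar u_l .
\label{diff}
\end{align}
Here $F_l$ is the average of $(uh)'=(35+32u-3u^2)/9$ over the segment between $u_i^{(l)}$ and $u_j^{(l)}$. Along any solution of (\ref{model}), Eqs.~(\ref{diff}) are a linear system for $z=(\Delta u,\Delta v)$ with bounded, time dependent coefficients.

We say that two patches are \emph{opposed} if $\Delta u_l\,\Delta u_{l'}<0$ for all prey $l\neq l'$ that share a predator.

\section{Linear stability analysis}

Let $J(\beta)$ be the matrix of (\ref{diff}) at the equilibrium, where $a_l=u_l^*h'(u_l^*)-\beta$ and $e_m=dv_m^*+\sigma\beta$. On any network, the linearization of (\ref{model}) along a Laplacian eigenvector with eigenvalue $\Lambda$ is governed by $J(-\epsilon\Lambda)$.

\begin{theorem}\label{linear}
Consider the standard chain with any $n\ge2$.

(a) The positive homogeneous equilibrium exists, is unique, and is stable without dispersal. The matrix $J(\beta)$ has a positive eigenvalue if $\sigma\ge20$ and $1\le\beta\le2$, or if $\sigma\ge55$ and $\beta=3$.

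(b) For $\beta\ge0$, all eigenvalues of $J(\beta)$ with nonnegative real part are real. If there are any, the largest is simple, and the prey components of its eigenvector are nonzero and alternate in sign.

(c) On any network with an unstable mode, and for almost every solution of the linearized equations, the spatial covariance of prey $l$ and $l'$ eventually has the sign $(-1)^{l-l'}$. If the largest growth rate is attained at a single value of $\Lambda$, their correlation coefficient tends to $(-1)^{l-l'}$.
\end{theorem}

The proof is in Appendix~\ref{appa}. The theorem covers the parameters of \cite{fa}, but it describes only small deviations. Network Turing patterns end far from the homogeneous state \cite{nakao,wolfrum}, so we must ask whether the alternation survives saturation.

\section{2 species}

A single pair shows the idea. Equations (\ref{diff}) contain a negative feedback and do not preserve the signs of $(\Delta u,\Delta v)$. Fix $\kappa=2/3$, as we do from now on, and put $w=\Delta u-\kappa\Delta v$ and $b=a-\kappa\bar v$. Then
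\begin{equation}
\dot w=b\,w+[\kappa(b+e)-\bar u]\,\Delta v,\qquad
\Delta\dot v=\bar v\,w+(\kappa\bar v-e)\,\Delta v .
\label{single}
\end{equation}
Because $b+e$ contains the term $(\sigma-1)\beta$, both off-diagonal coefficients are nonnegative when predators are fast.

We use two standard facts about \emph{cooperative} systems $\dot Z=M(t)Z$, those with nonnegative off-diagonal entries \cite{smith}. First, they preserve $Z\ge0$, and then each component satisfies $Z_q(t)\ge Z_q(t_0)\exp\int_{t_0}^tM_{qq}$. Second, if $M$ is constant and irreducible, then $e^{tM}$ is entrywise positive for $t>0$. Such an $M$ has a simple real eigenvalue that exceeds the real parts of all the others, with positive left and right eigenvectors (Perron-Frobenius).

By the first fact, once $w>0$ and $\Delta v\ge0$, patch $i$ has more prey than patch $j$ forever.

\section{Many species}

With several prey, $\Delta v_m$ receives contributions of both signs, and no sign can be imposed on it. We therefore keep the contributions separate.

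Suppose that the overlap graph is bipartite. Choose $\nu_l=\pm1$ so that prey sharing a predator have opposite signs; for the chain, $\nu_l=(-1)^l$. Introduce a variable $w_l$ for each prey and a variable $p_{lm}$ for each link, with $p_{lm}=0$ for other pairs. Define a linear map $\pi$ from $Z=(w,p)$ to $z$ by
\begin{equation}
\nu_l\Delta u_l=x_l:=w_l+\kappa\sum_m\alpha_{lm}p_{lm},\qquad
\Delta v_m=\sum_l\nu_lp_{lm}.
\label{pi}
\end{equation}
This map is onto, since every predator has a link. For each link, let
\begin{equation}
Q_{lm}=\frac{\bar u_l}{\kappa}-F_l+\sum_{m'}\alpha_{lm'}(1+\kappa\psi_{lm'})\bar v_{m'}+\sum_{l'}\psi_{l'm}\bar u_{l'}-1-2d\bar v_m .
\end{equation}

\begin{lemma}\label{lift}
There is a linear system $\dot Z=M(t)Z$ whose solutions are mapped by $\pi$ to solutions of (\ref{diff}). It is cooperative whenever
\begin{equation}
(\sigma-1)\beta>Q_{lm}\quad\text{for all links}.
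\label{cond}
\end{equation}
If in addition all densities in the two patches are positive, $M$ is irreducible.
\end{lemma}

\begin{proof}
Put $b_l=a_l-\kappa\sum_m\alpha_{lm}\psi_{lm}\bar v_m$, and define the system by
\begin{align}
\dot p_{lm}&=\psi_{lm}\bar v_m\Big(w_l+\kappa\sum_{m'}\alpha_{lm'}p_{lm'}\Big)-e_mp_{lm},\notag\\
\dot w_l&=b_lw_l+\sum_m\alpha_{lm}\big[\kappa(b_l+e_m)-\bar u_l\big]p_{lm}
+\bar u_l\sum_m\alpha_{lm}\sum_{l'\ne l}p_{l'm}.
\label{lifted}
\end{align}
The first line is $\dot p_{lm}=\psi_{lm}\bar v_mx_l-e_mp_{lm}$. Multiplying by $\nu_l$ and summing over $l$ gives the predator equation in (\ref{diff}). Adding $\kappa\sum_m\alpha_{lm}\dot p_{lm}$ to the second line gives
\[
\dot x_l=a_lx_l-\bar u_l\sum_m\alpha_{lm}\Big(p_{lm}-\sum_{l'\ne l}p_{l'm}\Big).
\]
The last bracket equals $\nu_l\Delta v_m$, because $\nu_l\nu_{l'}=-1$ for distinct prey of predator $m$. This is the prey equation in (\ref{diff}).

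The square bracket in (\ref{lifted}) equals $\kappa[(\sigma-1)\beta-Q_{lm}]$, and every other off-diagonal coefficient is nonnegative. For positive densities, $w_l$ and $p_{lm}$ feed each other, and $p_{l'm}$ feeds $w_l$ when $l$ and $l'$ share predator $m$. Irreducibility follows because the overlap graph is connected.
\end{proof}

The $Q_{lm}$ are bounded on the invariant box. Let $\Gamma>0$ be a strict upper bound for them, which depends only on the food web. Then $(\sigma-1)\beta\ge\Gamma$ implies (\ref{cond}) along every solution.

For the standard chain, $\bar u_l/\kappa-F_l$ is an average of the convex function $3u/2-(uh)'$, so it is at most $27+361/9$. Also $\sum_m\alpha_{lm}(1+\kappa\psi_{lm})\le1.7175$ and $\sum_l\psi_{lm}\le1.025$. Hence
\[
Q_{lm}\le27+\tfrac{361}{9}+1.7175\times43.625+1.025\times18-1<160 ,
\]
and we may take $\Gamma=160$ for every $n$.

We start the system at the equilibrium plus $\delta\xi$, where $\xi$ has one entry for each species and patch. In the next theorem these entries are independent, lie in $[-1,1]$, and have a common bounded density.

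\begin{theorem}\label{main}
Let the overlap graph be bipartite, and let $i,j$ be twins of an arbitrary network with $\beta_1\le\beta\le\beta_2$, where $\beta_1>0$ and $(\sigma-1)\beta_1\ge\Gamma$. There are positive constants $\theta,\Omega,c,C,\delta_0$, depending only on the food web, $\sigma$, $\beta_1$, $\beta_2$ and the density, with the following property. For $\delta<\delta_0$, with probability at least $1-C\delta^\theta$:

(a) The patches are opposed at all times $t\ge T=\ln(1/\delta)/(2\Omega)$. After time $T$ no $\Delta u_l$ changes sign, and $|\Delta u_l(t)|\ge c\,\delta^{3/2}e^{-Ct}$.

(b) If $J(\beta)$ has a positive eigenvalue, then at arbitrarily late times one of the two patches is farther than $r_0$ from the equilibrium. Here $r_0>0$ is independent of $\delta$ and of the network, for given $\beta$.

If the overlap graph is not bipartite, no two patches can be opposed.
\end{theorem}

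The proof is in Appendix~\ref{appb}. At time $T$ the system is still within $\sqrt\delta$ of the equilibrium, so (a) covers the whole nonlinear evolution. By Theorem~\ref{linear}(a), the hypotheses are compatible with Turing instability. Examples are $\beta=3$ with $\sigma\ge55$, and $1\le\beta\le2$ with $\sigma\ge161$.

For a set of mutual twins, Kendall's rank correlation $\tau_{ll'}$ is the average of $\sgn(\Delta u_l\Delta u_{l'})$ over pairs of patches. For prey with a common predator, Theorem~\ref{main} gives
\begin{equation}
\mathbb E\Big[\sup_{t\ge T}\tau_{ll'}(t)\Big]\le-1+2C\delta^\theta ,
\end{equation}
whatever the size of the network.

When all pairs are opposed, the patches can be listed so that the odd prey of the chain increase and the even prey decrease. Each prey then crosses any threshold at most once along the list. Thus at most $n+1$ of the $2^n$ combinations of high and low abundance occur. In particular, a patch with two adjacent prey both high cannot coexist with a twin in which both are low.

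The ordering passes to stationary patterns, as shown in Appendix~\ref{appb}.

\begin{corollary}\label{stat}
Take the standard chain on a complete graph, with $(\sigma-1)\beta\ge160$ and $J(\beta)$ unstable. Outside an event of probability at most $CN^2\delta^\theta$, the following holds. If the solution converges, its limit is heterogeneous and contains all species, and any two patches in it are either identical or opposed. Adjacent prey then have strictly negative spatial covariance.
\end{corollary}

Slower predators are partly covered. In the window
\begin{equation}
0\le u\le9,\qquad 7\le v\le13,
\label{window}
\end{equation}
the estimate above gives $Q_{lm}\le\frac{83}{18}+1.7175\times13+1.025\times9-1-5.6<30$ for the standard chain. The window contains the equilibrium in its interior. So if $(\sigma-1)\beta\ge30$, the same proof gives Theorem~\ref{main}(a) until one of the two patches leaves (\ref{window}). For the values $\sigma=20$ and $\epsilon=0.12$ of \cite{fa}, this applies to mean field degrees $k\ge14$, which include the unstable degrees $14$, $15$ and $16$.

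\section{4, 6 and more species at weak coupling}

The correlations reported in \cite{fa} are partial and grow with $\gamma$, whereas Theorem~\ref{main} gives perfect reversal for every $\gamma>0$. The two behaviors are connected by letting $\gamma$ and $\delta$ vanish together.

At $\gamma=0$ each pair has the equilibrium $(5,10)$. For a single pair, set
\begin{equation}
a=\tfrac{10}3-\beta,\quad e=4+\sigma\beta,\quad R=\sqrt{(a+e)^2-200},\quad\lambda=\frac{a-e+R}2,\quad\chi=\frac{50}R .
\label{defs}
\end{equation}
Let $\hat u_l$ and $\hat v_l$ be the derivatives of the equilibrium with respect to $\gamma$ at $\gamma=0$:
\begin{equation}
\hat u_l=-\tfrac6{11}\big(10\cdot\mathbf 1_{l<n}+\tfrac{25}2\phi\,\mathbf 1_{l>1}\big),\qquad
\hat v_l=\tfrac52\big(\hat u_l+5\phi\,\mathbf 1_{l>1}\big).
\label{shift}
\end{equation}
Define the $n\times n$ tridiagonal matrix $H$ by $H_{l,l+1}=\chi$, $H_{l+1,l}=\phi\chi$ and
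\begin{equation}
H_{ll}=\frac1R\Big[-\tfrac49(\lambda+e)\hat u_l+\tfrac25(a-\lambda)\hat v_l-10\hat u_l-5\hat v_l\Big].
\label{Hdiag}
\end{equation}

\begin{theorem}\label{cross}
Take the standard chain on a fixed network whose largest growth rate at $\gamma=0$ is $\lambda_*>0$. Let $i,j$ be twins with $(\sigma-1)\beta\ge160$, and let the entries of $\xi$ be independent standard Gaussians. Put $T_\delta=\ln(1/\delta)/\lambda_*$, and let $\gamma,\delta\to0$ with $\gamma T_\delta\to s\in[0,\infty)$. Let $\zeta$ be a standard Gaussian vector in $\mathbb R^n$.

For each fixed $t_0$, with probability tending to one, no $\Delta u_l$ changes sign during $[T_\delta,T_\delta+t_0]$. The signs $(-1)^l\sgn\Delta u_l$ in this interval converge jointly in law to the signs of the components of $e^{sH}\zeta$. The probability that the patches are opposed at all times $t\ge T_\delta$ converges to the probability that these components all have the same sign.
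\end{theorem}

The proof is in Appendix~\ref{appc}. The time $T_\delta$ is when the perturbation reaches order one. Thus the saturating pattern has the rank statistics of a Gaussian vector, although its abundances need not be Gaussian.

Let $\rho_{ll'}$ be the correlation coefficients of the covariance matrix $e^{sH}e^{sH^{\mathsf T}}$. Two centered Gaussians with correlation $\rho$ have a mean sign product of $(2/\pi)\arcsin\rho$. Therefore
\begin{equation}
\mathbb E\,\tau_{ll'}\longrightarrow(-1)^{l-l'}\,\frac2\pi\arcsin\rho_{ll'} .
\label{tau}
\end{equation}

For 4 species, put $\mu=(H_{11}-H_{22})/2$, $\omega^2=\mu^2+\phi\chi^2$ and $\vartheta=\tanh(\omega s)/\omega$. The rows of $e^{sH}$ are a common positive multiple of $(1+\mu\vartheta,\chi\vartheta)$ and $(\phi\chi\vartheta,1-\mu\vartheta)$. Since $\rho_{12}$ is the cosine of the angle between them,
\begin{equation}
\mathbb E\,\tau_{12}\longrightarrow-\frac2\pi\left[\arctan\frac{\chi\vartheta}{1+\mu\vartheta}+\arctan\frac{\phi\chi\vartheta}{1-\mu\vartheta}\right].
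\end{equation}
Both terms increase with $s$, and the product of their arguments tends to one. The correlation therefore decreases strictly from $0$ to $-1$ as the coupling grows.

For 6 species, the Gaussian orthant formula gives the limiting probability that both outer prey rank the two patches oppositely to the middle prey:
\begin{equation}
\frac14+\frac{\arcsin\rho_{12}+\arcsin\rho_{23}+\arcsin\rho_{13}}{2\pi}.
\end{equation}
This is the analogue, for pairs of patches, of the histograms of \cite{fa}. It equals $1/4$ at $s=0$ and tends to $1$ as $s\to\infty$, by the Perron-Frobenius theorem for $H$.

For long chains, let $n\to\infty$ at fixed $s$, with $l$ far from both ends. There $H$ is a constant plus $\chi(S+\phi S^{-1})$, where $S$ is the shift. The covariance is then proportional to $\exp[s\chi(1+\phi)(S+S^{-1})]$, so
\begin{equation}
\rho_{l,l+q}\longrightarrow\frac{I_q\big(2(1+\phi)\chi s\big)}{I_0\big(2(1+\phi)\chi s\big)},
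\end{equation}
where $I_q$ is the modified Bessel function. The alternation extends over a number of species of order $\sqrt{\chi s}$.

\section{Random networks}

Exact twins are rare in networks of large degree, but the reversal does not depend on them. Prescribe expected degrees $k_i$ with mean $\langle k\rangle$ and $\max_ik_i^2\le\sum_rk_r$. Draw each edge independently, and independently of $\xi$, with probability (\ref{annealed}) \cite{chung}. This family includes Poisson and truncated power law degree distributions.

\begin{theorem}\label{random}
Keep the assumptions of Theorem~\ref{main} on the food web, the noise, $\sigma$, $\beta_1$ and $\beta_2$, and let $\epsilon\langle k\rangle$ be bounded. Fix any family of disjoint pairs of patches with $k_i=k_j$ and $\beta_1\le\epsilon k_i\le\beta_2$. At each time $t\ge T$, the expected number of these pairs that are not opposed is at most
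\begin{equation}
CN\left(\delta^\theta+\frac{e^{Ct}}{\delta^3\langle k\rangle}\right),
\end{equation}
where $C$ is independent of $N$, $\langle k\rangle$, $\delta$ and $t$.
\end{theorem}

The proof is in Appendix~\ref{appd}. For any $K$, the second term is small at all times $t\le K\ln(1/\delta)$ once $\langle k\rangle$ exceeds a suitable power of $1/\delta$. The theorem therefore reaches well beyond the linear stage.

\section{Discussion}

We have shown that the negative correlations found in \cite{fa} follow from an order structure in the equations. The shared predator fixes the relative signs of the prey differences while these are still small. The Turing instability amplifies the differences, and fast predator dispersal prevents them from changing sign. A very weak trophic link can therefore decide the final ranking, and its effect is measured by $\gamma\ln(1/\delta)$ rather than by $\gamma$ alone.

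The structure of the food web enters through its overlap graph. Chains of any length, even rings and branched webs with a bipartite overlap graph all show complete reversal. An odd ring, or a predator with three prey, makes it impossible. Only the bound on $Q_{lm}$ depends on the sizes of the interaction coefficients.

The results have limits. For the standard chain, the unconditional nonlinear statements require $(\sigma-1)\beta\ge160$. At $\sigma=20$ we have proved the linear alternation on every network, and the nonlinear reversal for twins only while their densities stay in (\ref{window}). We compare patches of equal degree, and we have not proved convergence to a stationary pattern. Reversal for all times between patches that are not twins, as in sparse scale free networks, remains open.

\appendix

\section{Homogeneous state and unstable modes}\label{appa}

We prove Theorem~\ref{linear}. We omit the stars and set $u_0=v_{n+1}=0$.

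\emph{Equilibrium.} The equations are $dv_l=u_l-1+\phi\gamma u_{l-1}$ and $h(u_l)=v_l+\gamma v_{l+1}$. Since $h(u)-\frac52(u-1)=(5-u)(u+11.5)/9$, they are equivalent to the first equation together with
\begin{equation}
u_l=5-\frac{22.5\,\gamma B_l}{u_l+11.5},\qquad
B_l=\phi u_{l-1}+(u_{l+1}-1+\phi\gamma u_l)\mathbf 1_{l<n}.
\label{fix}
\end{equation}
A positive equilibrium has $B_l=\phi u_{l-1}+dv_{l+1}\ge0$. Hence $u_l\le5$, $B_l\le6.625$ and $u_l>4$. The right side of (\ref{fix}) maps $[4,5]^n$ into $[4.5,5]^n$. Its Lipschitz constant in the maximum norm is at most $1.125\,(1.525/15.5+6.625/15.5^2)<1$. So there is exactly one positive equilibrium.

Using $u_l\ge4.5$ and $B_1\le4.125$ in (\ref{fix}), we find $u_l\ge5-9.32\gamma$ and $u_1\ge5-5.81\gamma$. Thus $dv_1\ge4-5.81\gamma$, and $dv_l\ge4-7.07\gamma$ for $l\ge2$. Consequently
\begin{equation}
\tfrac{10}3\le u_lh'(u_l)\le3.5,\qquad3.64\le dv_l\le4.125 .
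\label{bounds}
\end{equation}

\emph{Spectrum.} Rescale the perturbations of prey and predator $l$ as $\phi^{l/2}\sqrt{u_l}\,X_l$ and $\phi^{l/2}\sqrt{v_l}\,Y_l$. The eigenvalue problem for $J(\beta)$ becomes
\begin{equation}
\lambda X=\mathsf AX-\mathsf GY,\qquad\lambda Y=\mathsf G^{\mathsf T}X-\mathsf EY .
\label{skew}
\end{equation}
Here $\mathsf A=\mathrm{diag}(a_l)$, $\mathsf E=\mathrm{diag}(e_l)$, and $\mathsf G$ is bidiagonal, with $\mathsf G_{ll}=\sqrt{u_lv_l}$ and $\mathsf G_{l,l+1}=\gamma\sqrt{\phi u_lv_{l+1}}$. This is the skew-gradient form studied by Yanagida \cite{yanagida}. By (\ref{bounds}), $\max a_l<\min e_l$ and $\min e_l>0$. Taking inner products in (\ref{skew}) gives
\[
\mathrm{Im}\,\lambda\,(|X|^2-|Y|^2)=0,\qquad
\mathrm{Re}\,\lambda\,(|X|^2+|Y|^2)=X^\dagger\mathsf AX-Y^\dagger\mathsf EY .
\]
If $\mathrm{Re}\,\lambda\ge0$, the second identity forces $|Y|<|X|$, and the first then makes $\lambda$ real. The corresponding left eigenvector is $(X,-Y)$. Its product with $(X,Y)$ is $|X|^2-|Y|^2\ne0$.

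A number $\lambda\ge0$ is an eigenvalue exactly when the symmetric matrix
\[
\mathsf S(\lambda)=\mathsf A-\lambda-\mathsf G(\mathsf E+\lambda)^{-1}\mathsf G^{\mathsf T}
\]
is singular. This matrix is negative definite for large $\lambda$, so at the largest such root its top eigenvalue is zero. It is tridiagonal with strictly negative entries next to the diagonal. Conjugating by $\mathrm{diag}((-1)^l)$ and applying Perron-Frobenius shows that its kernel is spanned by one strictly alternating vector. Since the left and right eigenvectors are not orthogonal, $\lambda$ is algebraically simple. This proves (b).

The smallest singular value of $\mathsf G$ is at least $\sqrt{4.5\times9.1}-0.26>\sqrt{37}$. At $\beta=0$ we therefore have $\mathsf S(\lambda)\le3.5-\lambda-37/(4.125+\lambda)<0$ for all $\lambda\ge0$, which proves stability. For general $\beta$,
\[
\mathsf S_{ll}(0)\ge\frac{10}3-\beta-\frac{52}{3.64+\sigma\beta}.
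\]
The right side is concave in $\beta$ and increasing in $\sigma$. It is positive at $(\sigma,\beta)=(20,1)$, $(20,2)$ and $(55,3)$. In the ranges stated in (a), the top eigenvalue of $\mathsf S(\lambda)$ is thus positive at $\lambda=0$ and vanishes at some $\lambda>0$. This proves (a).

For (c), let $\lambda_*$ be the largest growth rate and $\Phi^\alpha$ orthonormal Laplacian eigenvectors. Multiplied by $e^{-\lambda_*t}$, the perturbation of prey $l$ tends to $\sum_\alpha c_\alpha r_l^\alpha\Phi^\alpha$. The sum runs over the fastest modes, $r^\alpha$ alternates by (b), and $c_\alpha\ne0$ for almost all initial data. These modes have zero spatial mean, since the uniform mode is stable. The rescaled covariance therefore tends to $N^{-1}\sum_\alpha c_\alpha^2r_l^\alpha r_{l'}^\alpha$, whose sign is $(-1)^{l-l'}$. If the fastest modes share one value of $\Lambda$, then $r^\alpha$ is independent of $\alpha$ and the limiting profiles are proportional. \qed

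\section{Selection of the ordering}\label{appb}

\emph{Proof of Theorem~\ref{main}.} The last statement is immediate, because signs cannot alternate around an odd cycle. Assume from now on that the overlap graph is bipartite. Constants may change from line to line.

\emph{Step 1: the leading mode.} Let $M_*$ be the matrix of (\ref{lifted}) at the equilibrium, and let $J=J(\beta)$. By Lemma~\ref{lift}, $M_*$ is cooperative and irreducible. Let $\lambda$ be its leading eigenvalue and $\tilde r>0$ its eigenvector. Since $\pi M_*=J\pi$ and $\pi$ is onto, the spectrum of $J$ is part of that of $M_*$, counting multiplicities. Also $r=\pi\tilde r\ne0$ by (\ref{pi}). Hence $\lambda$ is a simple and strictly dominant eigenvalue of $J$. With $\ell$ the left eigenvector normalized by $\ell\cdot r=1$,
\begin{equation}
\|e^{-\lambda t}e^{tJ}-r\ell^{\mathsf T}\|\le Ce^{-gt}
\label{gap}
\end{equation}
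for some $g>0$. By continuity and compactness, the constants can be chosen uniformly for $\beta\in[\beta_1,\beta_2]$.

\emph{Step 2: alignment.} Let $\Omega$ be a Lipschitz constant of the reaction terms on the box, in the maximum norm. Dispersal cannot increase the largest deviation of a species from its equilibrium value. All deviations are therefore at most $\delta e^{\Omega t}$, on any network. Equations (\ref{diff}) read $\dot z=(J+P(t))z$, where $\|P(t)\|\le C\delta e^{\Omega t}$ and so $\int_0^T\|P\|\,dt\le C\sqrt\delta$. The function $y=e^{-\lambda t}z$ satisfies
\begin{equation}
y(t)=e^{t(J-\lambda)}z(0)+\int_0^te^{(t-t')(J-\lambda)}P(t')\,y(t')\,dt'.
\label{duhamel}
\end{equation}
By (\ref{gap}) and Gronwall's inequality, $|y|\le C\delta$ on $[0,T]$. Inserting this in (\ref{duhamel}) gives
\[
z(T)=\delta e^{\lambda T}(\zeta_0\,r+\mathcal E),\qquad\zeta_0=\ell\cdot z(0)/\delta,\qquad|\mathcal E|\le C\delta^\theta,
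\]
with $\theta=\min\{1/2,\,g/(2\Omega)\}$.

\emph{Step 3: entry into the cone.} Let $\pi^+$ be a fixed right inverse of $\pi$, and set $Z(T)=\delta e^{\lambda T}(\zeta_0\tilde r+\pi^+\mathcal E)$. Then $\pi Z(T)=z(T)$. Suppose that $|\zeta_0|\ge C_1\delta^\theta$, with $C_1$ large enough. After exchanging $i$ and $j$ if necessary, every component of $Z(T)$ is then at least $c\,\delta^{1+\theta}e^{\lambda T}$.

The variable $\zeta_0$ is a linear combination of independent variables with bounded densities, and one of its coefficients is bounded away from zero. Its density is therefore bounded, and the excluded event has probability at most $C\delta^\theta$.

\emph{Step 4: all later times.} Continue $Z$ by (\ref{lifted}), with the coefficients of the actual solution. By Lemma~\ref{lift} and uniqueness for (\ref{diff}), $\pi Z(t)=z(t)$. The system is cooperative, so $Z(t)\ge0$ and
\[
\nu_l\Delta u_l(t)\ge w_l(t)\ge w_l(T)\,e^{-C(t-T)}\ge c\,\delta^{3/2}e^{-Ct}.
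\]
This proves (a).

For (b), let $\tilde\ell>0$ be the left Perron vector of $M_*$, and note that now $\lambda>0$. Suppose that both patches eventually stay within $r_0$ of the equilibrium. Then $\|M(t)-M_*\|\le Cr_0$, and $Z\ge0$ gives
\[
\frac d{dt}\,\tilde\ell\cdot Z\ge(\lambda-C'r_0)\,\tilde\ell\cdot Z .
\]
With $r_0=\lambda/(2C')$, $Z$ grows without bound. But (\ref{pi}) and $Z\ge0$ give $w_l\le x_l\le18$ and $\kappa\alpha_{lm}p_{lm}\le x_l\le18$, a contradiction. \qed

\emph{Proof of Corollary~\ref{stat}.} A union bound gives the conclusions of Theorem~\ref{main} for all pairs. Suppose that the solution converges. On a connected network, each species in a stationary state is either positive everywhere or absent. Dispersal conserves total populations, so a species whose per capita growth is eventually positive in all patches cannot tend to zero.

If prey $l$ tends to zero, then so does predator $l$, since $18\phi\gamma<1$. The per capita growth of prey $l$ is then eventually positive, since $h(0)=35/9>\gamma V$. This is impossible.

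If predator $l$ tends to zero, then $h(u^{(l)})\le\gamma V$ in the patch where the limiting density of prey $l$ is smallest. As $h\ge35/9$ on $[0,16]$, that density exceeds $16$. Predator $l$ then grows in every patch, which is again impossible. So the limit is positive.

The cone $\pi\{Z\ge0\}$ is finitely generated, hence closed. For each pair, suitably ordered, the limiting difference is therefore $z_\infty=\pi Z_\infty$ with $Z_\infty\ge0$. Along the stationary solution, the matrix $M$ is constant and irreducible, and $z_\infty=\pi e^{tM}Z_\infty$. If $z_\infty\ne0$, then $e^{tM}Z_\infty>0$ and the pair is opposed.

If all pairs were identical, the limit would be the unique positive homogeneous equilibrium, contradicting Theorem~\ref{main}(b). Finally, the spatial covariance equals $N^{-2}\sum_{i<j}\Delta u_l\Delta u_{l+1}$, which is negative. \qed

\section{Weak coupling limit}\label{appc}

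We prove Theorem~\ref{cross}. Write $z_l=(-1)^l(\Delta u_l,\Delta v_l)$, and let $J_\gamma$ be the matrix $J(\beta)$ in these coordinates.

\emph{Step 1: the slow matrix.} The equilibrium depends analytically on $\gamma$, by the implicit function theorem applied to (\ref{fix}). Differentiating it gives $\frac23\hat u_l=\hat v_l+10\cdot\mathbf 1_{l<n}$ and $\frac25\hat v_l=\hat u_l+5\phi\mathbf 1_{l>1}$, whose solution is (\ref{shift}).

The matrix $J_0$ consists of $n$ identical blocks $\left(\begin{smallmatrix}a&-5\\10&-e\end{smallmatrix}\right)$, with eigenvalues $\lambda$ and $\lambda-R$. The eigenvectors for $\lambda$, normalized by $\ell\cdot r=1$, are
\[
r=\Big(1,\frac{10}{\lambda+e}\Big),\qquad
\ell=\frac{\lambda+e}R\Big(1,-\frac5{\lambda+e}\Big).
\]
Here we used $(\lambda-a)(\lambda+e)=-50$. To first order in $\gamma$, the blocks $(l,l+1)$ and $(l+1,l)$ of $J_\gamma$ are
\[
\gamma\begin{pmatrix}0&5\\0&0\end{pmatrix},\qquad
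\gamma\begin{pmatrix}0&0\\-10\phi&0\end{pmatrix}.
\]
Their matrix elements between $\ell$ and $r$ are $\gamma\chi$ and $\gamma\phi\chi$. The leading eigenvalue $\lambda_l$ of diagonal block $l$ solves
\[
\big(\lambda_l-u_l^*h'(u_l^*)+\beta\big)\big(\lambda_l+dv_l^*+\sigma\beta\big)+u_l^*v_l^*=0 .
\]
Its derivative at $\gamma=0$ is (\ref{Hdiag}), since $(uh')'=-4/9$ at $u=5$.

We use the perturbation theory of a semisimple eigenvalue \cite{kato}. It states that the total spectral projection near $\lambda$ is analytic in $\gamma$, and that the restriction of $J_\gamma$ to its range is $\lambda+\gamma H+O(\gamma^2)$ in an analytic basis. The remaining eigenvalues stay near $\lambda-R$. Therefore
\begin{equation}
e^{t(J_\gamma-\lambda)}\longrightarrow e^{sH}\otimes r\ell^{\mathsf T}
\qquad\text{as }\gamma\to0,\ t\to\infty,\ \gamma t\to s .
\label{semigroup}
\end{equation}

\emph{Step 2: the linear stage.} We may restrict to $|\xi|\le\xi_0$, discarding an event whose probability is small when $\xi_0$ is large.

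At $\gamma=0$, each $2\times2$ block of the linearization of (\ref{model}) has negative trace, so its unstable eigenvalue, if any, is simple. The linear semigroup is thus bounded by $Ce^{\lambda_*t}$. A perturbation of size $O(\gamma)$ changes this bound by a factor $e^{C\gamma t}$, which is bounded for $t\le T_\delta$. In the same way, $\|e^{tJ_\gamma}\|\le Ce^{\lambda t}$ for $t\le T_\delta$.

Let $\Theta=T_\delta-t_1$, with $t_1$ a large constant. The nonlinear terms are quadratically small. By variation of constants, a bound $2C\xi_0\delta e^{\lambda_*t}$ on the deviation, valid up to a time $t\le\Theta$, implies the bound
\[
C\xi_0\delta e^{\lambda_*t}\big(1+C'\xi_0e^{-\lambda_*t_1}\big).
\]
For large $t_1$ this is strictly better, so the first bound holds on all of $[0,\Theta]$. Hence $\int_0^\Theta\|P\|\,dt=O(e^{-\lambda_*t_1})$, with $P$ as in Appendix~\ref{appb}. Equations (\ref{duhamel}) and (\ref{semigroup}) now give
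\begin{equation}
\frac{z_l(\Theta)}{\delta e^{\lambda\Theta}}=(e^{sH}\zeta')_l\,r+O(e^{-\lambda_*t_1})+o(1),
\qquad\zeta'_l=\ell\cdot z_l(0)/\delta .
\label{exit}
\end{equation}
The $\zeta'_l$ are independent centered Gaussians of equal variance, so $\zeta'$ is a positive multiple of a standard Gaussian vector.

\emph{Step 3: the nonlinear stage.} The components of $e^{sH}\zeta'$ are almost surely nonzero. Discarding another event of small probability, we may assume that their moduli exceed some $\eta>0$.

Since $\lambda+e>80$, the vector $r$ has positive coordinates $(w,\Delta v)$ in the sense of (\ref{single}). Take $t_1$ large and then $\delta$ small. By (\ref{exit}), both such coordinates of $z_l(\Theta)$ have the sign of $(e^{sH}\zeta')_l$, and their moduli are at least $c\eta\delta e^{\lambda\Theta}$.

On $[\Theta,T_\delta+t_0]$, whose length is fixed, the matrix of (\ref{diff}) is its block diagonal part plus $O(\gamma)$. Each block has the form (\ref{single}), and it is cooperative because (\ref{cond}) implies $\kappa(a_l-\kappa\bar v_l+e_l)>\bar u_l$. Under the block diagonal flow, each $(-1)^l\Delta u_l$ keeps its sign, with modulus at least $c'\eta\delta e^{\lambda\Theta}$. By Gronwall's inequality, the remaining terms change it by $O(\gamma\delta e^{\lambda\Theta})$, which is negligible. Letting the discarded probabilities tend to zero proves the first two assertions.

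Finally, suppose that all components of $e^{sH}\zeta'$ have one sign, say positive. Lift $z(\Theta)$ by taking $p_{ll}=(-1)^l\Delta v_l>0$ and $p_{l,l+1}=0$. Then all $w_l>0$, and Lemma~\ref{lift} keeps the patches opposed for all later times. If the signs are not all equal, the patches are not opposed at $T_\delta$. This proves the last assertion. \qed

\section{Mean field approximation}\label{appd}

We prove Theorem~\ref{random} by a comparison of the kind used for mean field limits on random graphs \cite{delattre}.

Let $W$ be the solution of (\ref{model}) on the random network, with Laplacian $L$. Let $W^0$ be the solution with the same initial data on the weighted network (\ref{annealed}), with Laplacian $L^0$. Both stay in the box. Let $D$ equal $\epsilon$ on prey and $\sigma\epsilon$ on predators, and put $f=D(L-L^0)W^0$. The Laplacian $L$ is negative semidefinite and the reaction terms are Lipschitz. In the Euclidean norm this gives
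\[
\frac d{dt}|W-W^0|^2\le C|W-W^0|^2+|f|^2 .
\]

For each species, $f_i=D\sum_j(A_{ij}-\mathbb EA_{ij})(W_j^0-W_i^0)$. The solution $W^0$ does not depend on the random edges. Given $\xi$, the terms of this sum are therefore independent and centered, so $\mathbb E|f_i|^2\le C\epsilon^2k_i$. Summing over $i$, and using that $\epsilon\langle k\rangle$ is bounded, we obtain
\begin{equation}
\mathbb E|W(t)-W^0(t)|^2\le\frac{CNe^{Ct}}{\langle k\rangle}.
\label{mf}
\end{equation}

Each chosen pair consists of twins of (\ref{annealed}), with $\beta=\epsilon k_i$. By Theorem~\ref{main}(a), with probability at least $1-C\delta^\theta$ the pair is opposed in $W^0$, with margin $\eta=c\,\delta^{3/2}e^{-Ct}$. It is then also opposed in $W$, unless $|W_i-W_i^0|\ge\eta/2$ at one of its two patches. By (\ref{mf}) and Markov's inequality, the expected number of such patches is at most $CNe^{C't}/(\delta^3\langle k\rangle)$. Each of them belongs to at most one chosen pair. \qed

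\end{document}
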